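% Claude. Autonomous unpublished manuscript
\magnification=\magstephalf
\input amssym.def
\input amssym.tex

\def\N{{\Bbb N}}
\def\Z{{\Bbb Z}}
\def\Q{{\Bbb Q}}
\def\R{{\Bbb R}}
\def\PP{{\Bbb P}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\def\hat{\widehat}
\def\ga{{\frak a}}
\def\gb{{\frak b}}
\def\gn{{\frak n}}
\def\cO{{\cal O}}
\def\cJ{{\cal J}}
\def\cR{{\cal R}}
\def\bu{{\bf u}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}
\def\Spec{{\rm Spec}\,}
\def\Hom{{\rm Hom}}
\def\ord{{\rm ord}}
\def\lex{{\rm lex}}
\def\RG{{\rm R}\Gamma}
\def\sect#1{\bigskip\centerline{\underbar{#1}}\medskip}
\def\stat#1{\medskip\noindent{\bf #1}}
\def\proof{\medskip\noindent{\it Proof.} }
\def\qed{\hfill{}$\square$\medskip}
\def\bib{\smallskip\noindent}

\centerline{\bf CHARACTERISTIC POLYHEDRA WITHOUT COMPLETION:}
\centerline{\bf ONE COORDINATE FOR ALL VALUATIONS}
\bigskip

\sect{INTRODUCTION}

Let $(R,M,k)$ be a regular local ring with regular system of parameters (r.s.p.) $(y,\bu)=(y,u_1,\dots,u_d)$, and let $f\in M$ have finite order $m$ modulo $(\bu)$. Hironaka [H] proved that the polyhedron $\Delta(f;\bu;z)$ reaches a smallest value, the characteristic polyhedron, for a suitable formal coordinate $z$:
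$$
\Delta(f;\bu;z)=\Delta(f;\bu).\eqno(0.1)
$$
Cossart and Piltant ([CP] theorem II.3) showed that $z$ can be found in $R$ when $R$ is a G-ring; the analytic case is in [C]. Cossart and Schober [CS] extended this to ideals when $R$ is Henselian, or under a polynomiality condition, or under a condition on the tangent cone which holds for perfect $k$. In these results $z$ is tied to one point and one system $\bu$. A solution of (0.1) may be arbitrarily far from optimal for other parameters (example {\bf III.7}).

We prove in theorem {\bf III.1} that, for every regular local G-ring and in every characteristic, $z\in R$ can be chosen so that $(z,\bu)$ is a r.s.p. and
$$
v(z)+a_E(v)\geq {2\over m}\,v(f)\quad\hbox{for every divisorial valuation $v$ of $R$.}\eqno(0.2)
$$
Here $a_E$ is the log discrepancy with respect to $E={\rm div}(u_1\cdots u_d)$, and $v$ may have any center. Equality (0.1) follows from (0.2) for the valuations which are monomial in some r.s.p. $(\hat y,\bu)$. The full inequality and its proof give three further results.

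\smallskip
\noindent {\it Change of point and of parameters.} Suppose that $(z,\bu')$ is a formal r.s.p. at some point of $\Spec R$. Then
$$
\Delta(f;\bu';z)+\gamma\ \subseteq\ \Delta(f;\bu')\ \subseteq\ \Delta(f;\bu';z),\eqno(0.3)
$$
where $\gamma_j=0$ if $u'_j$ is one of the $u_i$, and $\gamma_j=1$ otherwise (corollary {\bf III.2}). The error does not depend on $f$, on $m$ or on the characteristic. The variation of the polyhedron with the point was the motivation given in [CP].

\smallskip
\noindent {\it A Tschirnhaus transformation in every characteristic.} Let $f$ be a monic polynomial of degree $m$ over an excellent regular domain $S$, which need not be local, and let $E$ be a simple normal crossings divisor on $\Spec S$. There is a single translation $z=y-\phi$, $\phi\in S$, whose contact with $f$ falls short of the best possible by at most $a_E(\nu)$, at every divisorial valuation $\nu$ of $S$ (theorem {\bf III.3}). If $m$ is invertible, the classical transformation has no loss at all. In residue characteristic $p$, where maximal contact fails [N], our bound is optimal: the coefficient $1$ of $a_E(\nu)$ cannot be lowered for any $m$ divisible by $p$ (example {\bf III.6}).

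\smallskip
\noindent {\it A degree bound.} If $f$ is a polynomial of degree $D$ over a field, or over any regular local G-ring, then $z$ can be taken to be a polynomial of degree at most $2D/m-1$ (theorem {\bf III.5}).

\medskip
The proof does not use vertex preparation. We obtain $z$ as a trace of a root of an element close to a power of $(u_1\cdots u_d)^mf^2$. The tools are gathered in section II, and the methods used there are borrowed. The ideal defined by (0.2) is the variant of Lipman's adjoint ideal [L] studied in [FST]. For complex varieties, proposition {\bf II.4} is a form of the restriction theorem for multiplier ideals, and degree bounds of this kind go back to Esnault and Viehweg [EV]. Traces from alterations are used as in Blickle, Schwede and Tucker [BST]. Lemma {\bf II.1} follows Gabber's proof of local uniformization [ILO]. The Rees algebra argument in lemma {\bf II.3} is that of Smith [S] and of Ma and Schwede [MS].

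We also allow several variables $\by$, for ideals which are reductions of a power of the maximal ideal modulo $(\bu)$. Arbitrary ideals and the choice of standard bases, as in [CS], are not treated.

\sect{I POLYHEDRA AND PRIME DIVISORS}

This section fixes notation and recalls standard facts. Throughout, $A$ is an excellent regular domain with fraction field $K$. A regular local ring is excellent if and only if it is a G-ring ([CP] lemma II.1).

Let $\bx=(x_1,\dots,x_n)$ be a r.s.p. of a regular local ring. Every $g\neq0$ is a finite sum $\sum C_\alpha\bx^\alpha$ with unit coefficients. We call these $\alpha$ the {\it exponents} of $g$. Those which are minimal for the product order depend only on $g$ and $\bx$, and $g$ lies in a monomial ideal if and only if every $\bx^\alpha$ does. The lexicographically smallest exponent, $\lex(g)$, is additive in $g$ and is a vertex of the Newton polyhedron of $g$.

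Weights $\omega\in\Q_{>0}^n$ define the {\it monomial valuation} $v(g):=\min\omega\cdot\alpha$. If $\bx'$ is another r.s.p., then
$$
v(x'_i)\geq\omega_i\ \hbox{ for all }i\ \Longrightarrow\ v\hbox{ is monomial in $\bx'$ with weights }\omega.\eqno(1.1)
$$
Indeed, each valuation ideal for $\bx'$ is contained in the corresponding one for $\bx$, and they have the same finite colength. In particular a monomial valuation of the completion is monomial in a r.s.p. of the ring itself.

\stat{I.1 DEFINITION.} {\it Let $(\by,\bu)=(y_1,\dots,y_r,u_1,\dots,u_d)$ be a r.s.p. of a regular local ring $R$. Fix an ideal $\ga$ and an integer $m\geq1$.

\noindent (i) $\Delta(\ga;\bu;\by)$ is the convex hull of the sets $\alpha/(m-|\beta|)+\R^d_{\geq0}$, where $\bu^\alpha\by^\beta$ occurs in an element of $\ga$ and $|\beta|<m$.

\noindent (ii) $\Delta(\ga;\bu)$ is the intersection of the $\Delta(\ga\hat R;\bu;\hat\by)$ over all r.s.p's $(\hat\by,\bu)$ of $\hat R$.}

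\medskip
For $r=1$, $\ga=(f)$ and $m$ the order of $f$ modulo $(\bu)$, these are the polyhedra of [H] and [CP]. For pairs $(\ga,m)$ see [Sc]. Let $\ell$ be a linear form with positive rational coefficients and let $\lambda\in\Q_{>0}$. Write $v_{\ell,\lambda,\by}$ for the monomial valuation giving $\bu^\alpha\by^\beta$ the value $\ell(\alpha)+\lambda|\beta|$. Then
$$
\ell\geq\lambda\hbox{ on }\Delta(\ga;\bu;\by)\ \Longleftrightarrow\ v_{\ell,\lambda,\by}(\ga)\geq m\lambda.\eqno(1.2)
$$
The polyhedron is cut out in $\R^d_{\geq0}$ by those inequalities $\ell\geq1$ which it satisfies.

\stat{I.2 DEFINITION.} {\it For a regular local ring $A'$ essentially of finite type over $A$, with $A\subseteq A'\subseteq K$, let $J_{A'/A}$ be the Jacobian ideal, i.e. the zeroth Fitting ideal of $\Omega^1_{A'/A}$. It is principal.

A prime divisor of $A$ is a valuation $v$ of $K$ with value group $\Z$ whose ring $\cO_v$ is such an $A'$. Its log discrepancy is $a(v)=a_A(v):=1+v(J_{\cO_v/A})$. For a divisor $E$ on $\Spec A$ we put $a_E(v):=a(v)-v(E)$.}

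\medskip
A {\it divisorial valuation} is a positive rational multiple of a prime divisor, and $a$ is extended to these by homogeneity. For the next proposition see [L] section 1 and [K] section 2.1.

\stat{I.3 PROPOSITION.} {\it (i) If $A'\subseteq\cO_v$ is as above, then $a_A(v)=a_{A'}(v)+v(J_{A'/A})$.

\noindent (ii) If $v$ has center $P$ and $\bx$ is a r.s.p. of $A_P$, then $a(v)\geq v(x_1\cdots x_n)$. Valuations monomial in $\bx$ are divisorial and give equality.}

\medskip
An {\it alteration} is a projective, dominant, generically finite morphism with normal integral source. Let $X\rightarrow\Spec A$ be an alteration with function field $L$. Its relative canonical sheaf $\omega_X$ is a rank one subsheaf of the $L$-vector space $\Hom_K(L,K)$, where $(\theta\sigma)(x):=\sigma(\theta x)$. We put
$$
\Omega(X/A):=H^0(X,\omega_X).
$$
A prime divisor $w$ of $L$ is the valuation at a codimension one point of some such $X$. The stalk of $\omega_X$ there defines the order $\ord_w\sigma$ of any $\sigma\in\Hom_K(L,K)$. Grothendieck duality ([Ha]; see [L] section 1 for the Jacobian formula) gives:

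\stat{I.4 PROPOSITION.} {\it (i) $\Omega(X/A)=\Hom_{D(A)}(\RG(X,\cO_X),A)$, compatibly with evaluation on $H^0(X,\cO_X)$ and with flat base change.

\noindent (ii) Let $L'/L$ be finite, $w$ a prime divisor of $L$, $\sigma\in\Hom_K(L',K)$ and $j\in\Z$. If $\ord_{w'}\sigma\geq j\,e(w'/w)$ for all $w'$ above $w$, where $e$ is the ramification index, then $\ord_w(\sigma|_L)\geq j$.

\noindent (iii) If $X$ is regular at the center $\xi$ of $w$ and $\sigma_0$ generates $\omega_{X,\xi}$, then $\ord_w(\theta\sigma_0)+1=w(\theta)+a_{\cO_{X,\xi}}(w)$. In particular $\ord_v\sigma+1=v(\sigma(1))+a(v)$ when $L=K$.}

\sect{II TRACES OF ROOTS}

For a nonzero ideal $\ga\subseteq A$ and $t\in\Q_{>0}$, consider the ideal
$$
\cJ(\ga^t):=\{h\in A\ \vert\ v(h)+a(v)\geq t\,v(\ga)\hbox{ for every prime divisor $v$ of $A$}\}.
$$
Our aim is to construct elements of small order in it. We write snc for simple normal crossings. Call an integral excellent scheme $W$ {\it resolvable} if the following holds. For every proper, dominant, generically finite $W'\rightarrow W$ with $W'$ integral, and every closed $Z\neq W'$, there is an alteration $X\rightarrow W'$ with $X$ regular on which the preimage of $Z$ is a snc divisor. We use four published theorems.

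\smallskip
\noindent {\bf (T)} (de Jong [dJ], in the form of [T] theorem 4.3.1, with no restriction on degrees.) An integral scheme which is of finite type and dominant over a resolvable scheme is resolvable.

\smallskip
\noindent {\bf (G)} (Gabber, [ILO] expos\'e V.) Let $\Lambda$ be a complete normal local domain of dimension $n\geq2$, with a proper closed subset $Z$ of its spectrum. After a finite extension of $\Lambda$, the pair $(\Spec\Lambda,Z)$ is the completion at a closed point of a pair of finite type over a complete local ring of dimension $n-1$.

\smallskip
\noindent {\bf (P)} (Popescu [P].) The completion of a local G-ring $R$ is a filtered colimit of smooth $R$-algebras.

\smallskip
\noindent {\bf (A)} (Andr\'e, [A] theorem 1.1.1; due to Hochster and Huneke in equal characteristic.) For every local homomorphism of complete Noetherian local domains, there are balanced big Cohen--Macaulay algebras over source and target, with a compatible homomorphism between them.

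\stat{II.1 LEMMA.} {\it There are finitely many \'etale $A$-algebras $A_i$, which are domains and cover $\Spec A$, and alterations $X_i\rightarrow\Spec A_i$ with the following property: $X_i$ is regular, and at each of its points $\ga\cO_{X_i}$ is generated by a monomial in a r.s.p.}

\proof {\it Step 1: the spectrum of a complete local domain is resolvable.} We use induction on the dimension $n$. For $n\leq1$ normalization suffices.

Let $(W',Z)$ be given. By Chow's lemma, blowing up $Z$ and normalizing, we may assume that $W'$ is normal and projective over the base, and that $Z$ supports a Cartier divisor. Then $W'$ is the blowing up of an ideal $(g_1,\dots,g_q)$, $g_i\neq0$, of the complete normal local domain $\Lambda:=H^0(W',\cO_{W'})$. Let $g_0\in\Lambda$ be nonzero and vanish on $Z$.

Apply (G) to $V(g_0g_1\cdots g_q)$. The resulting scheme of finite type may be assumed integral. It dominates the spectrum of a complete local domain of dimension less than $n$, so it is resolvable by (T) and induction. Completion is a regular morphism, so base change gives a regular alteration of $\Spec\Lambda$ on which $g_0\cdots g_q$ has snc support. The $g_i$ are now locally monomials. Blowing up intersections of components of the divisor makes $(g_1,\dots,g_q)$ invertible and preserves the snc condition. The result maps to $W'$, and the preimage of $Z$ is a divisor contained in a snc divisor.

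\smallskip
\noindent {\it Step 2: descent.} Let $(R,M,k)$ be the localization of $A$ at a prime, with r.s.p. $\bx=(x_1,\dots,x_n)$. Step 1, applied to the blowing up of $\ga\hat R$, gives a regular alteration $\hat X\subseteq\PP^q_{\hat R}$ of $\Spec\hat R$. It is covered by finitely many affine open sets on which $\ga$ is generated by a monomial in functions $t_j$, where the $t_j$ vanishing at a point are part of a r.s.p. there.

By (P), these data come from a closed subscheme $X_C\subseteq\PP^q_C$, where $C$ is a local essentially smooth $R$-algebra with a local map $C\rightarrow\hat R$. We may assume that $X_C\rightarrow\Spec C$ is surjective ([EGAIV] 8.10.5). Replace $X_C$ by a reduced irreducible component which dominates $\Spec C$. Its pull back to $\hat R$ is a closed subscheme of $\hat X$ surjecting onto $\Spec\hat R$, so it is still $\hat X$.

Extend $\bx$ to a r.s.p. $(\bx,T_1,\dots,T_c)$ of $C$. Subtracting elements of $M$, we may assume that the $T_j$ map into $M^2\hat R$. Then $R_1:=C/(T_1,\dots,T_c)$ is essentially \'etale over $R$, and the two maps from $C$ to
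$$
R_1/M^2R_1=R/M^2=\hat R/M^2\hat R
$$
coincide. Hence $X':=X_C\otimes_CR_1$ agrees with $\hat X$ modulo $M^2$.

A closed point $\xi$ of $X'$ lies in the common closed fiber. So $X'$ and $\hat X$ have the same cotangent space at $\xi$, of dimension $n$, with the same classes of the $t_j$. The dimension formula gives $\dim\cO_{X_C,\xi}\geq n+c$, whence $\dim\cO_{X',\xi}\geq n$. Thus $X'$ is regular of dimension $n$ at $\xi$, and $\ga$ is monomial there. A component of $X'$ dominating $\Spec R_1$ is generically finite by the dimension formula. It is an alteration with the required property.

By excellence this property is open on the source. By properness it therefore spreads out to an \'etale $A$-algebra having $R_1$ as a localization. Quasi-compactness of $\Spec A$ ends the proof. \qed

\stat{II.2 LEMMA.} {\it Given $\ga$ and $t$, there are $\epsilon>0$ and an alteration $X_0\rightarrow\Spec A$ with the following property. Let $X$ be an alteration dominating $X_0$, and let $\theta\in H^0(X,\cO_X)$ satisfy $\theta^N\in\ga^s$, with $s,N\geq1$ and $s/N>t-\epsilon$. Then
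$$
\sigma(\theta)\in\cJ(\ga^t)\quad\hbox{for all }\sigma\in\Omega(X/A).
$$}

\noindent {\it Proof.} Take $X_i\subseteq\PP^q_{A_i}$ as in lemma {\bf II.1}. Let $K_i\subseteq L_i$ be the function fields of $A_i$ and $X_i$, and let $L_0/K$ be a finite normal extension in which every $L_i$ embeds. Each $K$-embedding $L_i\rightarrow L_0$ gives a point of $\PP^q(L_0)$. Choose $X_0$, with function field $L_0$, so that these finitely many points extend to morphisms $X_0\rightarrow\PP^q_A$. A component of $X_0\otimes_AA_i$ corresponds to an embedding $K_i\rightarrow L_0$, which extends to $L_i$. So every such component dominates $X_i$.

Choose $\epsilon$ so that $\lfloor(t-\epsilon)c\rfloor\geq tc-1$ for the finitely many multiplicities $c$ of the divisors $V(\ga\cO_{X_i})$.

Every prime divisor of $A$ extends to a prime divisor of some $A_i$, unramified and with the same log discrepancy. Moreover $X\otimes_AA_i$ is a disjoint union of alterations of $\Spec A_i$, and $\sigma(\theta)$ is the sum of their contributions. We may therefore assume that $A=A_i$ and that $X$ dominates $X_i$. Put $\tau:=(\theta\sigma)|_{L_i}$, so that $\tau(1)=\sigma(\theta)$.

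Let $w$ be a codimension one point of $X_i$. Its extensions are codimension one points of $X$, so {\bf I.4}(ii) gives
$$
\ord_w\tau\geq\lfloor s\,w(\ga)/N\rfloor\geq\max\{0,\ t\,w(\ga)-1\}.\eqno(2.1)
$$
Now let $w$ be any prime divisor of $L_i$. At its center on $X_i$, write $\ga\cO_{X_i}=(\prod x_j^{c_j})$ in a r.s.p. By (2.1), $\tau$ is a multiple of $\prod x_j^{b_j}$ times a generator of $\omega_{X_i}$, with $b_j+1\geq tc_j$. By {\bf I.4}(iii) and {\bf I.3}(ii),
$$
\ord_w\tau+1\geq\sum(b_j+1)w(x_j)\geq t\,w(\ga).
$$
Finally let $v$ be a prime divisor of $A$ and let $b:=\lceil t\,v(\ga)\rceil-1$. For $w$ above $v$ we get $\ord_w\tau+1>b\,e(w/v)$, that is, $\ord_w\tau\geq b\,e(w/v)$. By {\bf I.4}(ii) and (iii), $v(\tau(1))+a(v)\geq b+1\geq t\,v(\ga)$. \qed

\stat{II.3 LEMMA.} {\it Let $(R,M)$ be a regular local G-ring and $v$ a valuation monomial in a r.s.p. $(x_1,\dots,x_n)$. Let $X\rightarrow\Spec R$ be an alteration and let $\theta\in H^0(X,\cO_X)$ satisfy $\theta^N=g\in R$, $g\neq0$. Then some $\sigma\in\Omega(X/R)$ satisfies $v(\sigma(\theta))\leq v(g)/N$.}

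\proof Suppose that every $\sigma(\theta)$ lies in $I:=\{h\in R\ \vert\ v(h)>v(g)/N\}$. By {\bf I.4}(i), this persists when $R$ is replaced by $\hat R$ and $X$ by a component of the normal scheme $X\otimes_R\hat R$. So we assume $R$ complete.

Then $T:=H^0(X,\cO_X)$ is a complete local domain, finite over $R$, and $X={\rm Proj}\,\cR$ for the Rees algebra $\cR$ of a nonzero ideal of $T$. Let $\gn$ be the graded maximal ideal of $\cR$. Applying $\RG_M$ to the triangle $\RG_{\cR_+}(\cR)_0\rightarrow T\rightarrow\RG(X,\cO_X)$ gives the exact sequence of Sancho de Salas
$$
H^n_\gn(\cR)_0\longrightarrow H^n_M(T)\longrightarrow H^n_M(\RG(X,\cO_X)),\eqno(2.2)
$$
whose first map is induced by $\cR\rightarrow\cR/\cR_+=T$.

The $\gn$-adic completion of $\cR$ is equidimensional of dimension $n+1$. Hence $\cR\rightarrow T$ factors through a quotient domain $\cR'$ of this completion, of dimension $n+1$. Apply (A) to $\cR'\rightarrow T$ to get big Cohen--Macaulay algebras $B'\rightarrow B$. Since $H^n_\gn(B')=0$, the kernel of the second map in (2.2) dies in $H^n_M(B)$.

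The $M$-primary monomial ideal $I$ is a finite intersection of ideals $Q=(x_1^{c_1},\dots,x_n^{c_n})$. For each of them consider the \v Cech class $[\theta/\bx^c]\in H^n_M(T)$. Every $\sigma\in\Omega(X/R)$ sends it to $[\sigma(\theta)/\bx^c]=0$ in $H^n_M(R)$. By {\bf I.4}(i) and local duality, $\Omega(X/R)$ is the Matlis dual of the last term of (2.2). So the class lies in the kernel above, and it dies in $H^n_M(B)$. As $\bx$ is a regular sequence on $B$, this means that $\theta\in QB$.

The algebra $B$ is faithfully flat over the regular ring $R$. Hence $\theta\in IB$ and $g\in I^NB\cap R=I^N$. This gives $v(g)>v(g)$, a contradiction. \qed

\stat{II.4 PROPOSITION.} {\it Let $P$ be a prime of $A$, let $(x_1,\dots,x_n)$ be a r.s.p. of $R:=A_P$, and let $c_1,\dots,c_n$ be positive integers. Assume that for every $\epsilon>0$ there are $s,N\geq1$ and a nonzero $g\in\ga^sR$ with
$$
s/N>t-\epsilon,\qquad \lex(g)_i<Nc_i\quad(1\leq i\leq n).\eqno(2.3)
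$$
Then $\cJ(\ga^t)\not\subseteq(x_1^{c_1},\dots,x_n^{c_n})R$.

In particular this holds if $t=1/m$, $\ga R=(g_0)$ and $\lex(g_0)_i\leq mc_i$ for all $i$.}

\proof The last assertion follows from the first with $g=g_0^s$ and $N=ms+1$.

Take $\epsilon$ and $X_0$ from lemma {\bf II.2}, and then $s,N,g$ as in (2.3). Multiplying by a unit of $R$, we may assume $g\in\ga^s$. Since $\alpha:=\lex(g)$ is a vertex, there are $\omega\in\Q^n_{>0}$ and $\eta\in\Q_{>0}$ such that the weights
$$
\omega^{(0)}:=\omega,\qquad\omega^{(i)}:=\omega-\eta{\bf e}_i\quad(1\leq i\leq n)
$$
are positive and all reach their minimum on the exponents of $g$ at $\alpha$. Here $({\bf e}_i)$ is the standard basis. Replacing $(g,s,N)$ by $(g^j,js,jN)$ replaces $\alpha$ by $j\alpha$, and the same $\omega$ and $\eta$ work. Taking $j$ large, we may assume that
$$
\alpha_i+|\omega|/\eta<Nc_i\quad(1\leq i\leq n),\qquad|\omega|:=\textstyle\sum\omega_i.\eqno(2.4)
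$$

Let $R':=R[\xi_1,\dots,\xi_n]$ with $\xi_i^N=x_i$. This is a regular local G-ring with r.s.p. $(\xi_1,\dots,\xi_n)$, finite and free over $R$. Let $v_i$ be the valuation monomial in the $\xi_j$ with weights $\omega^{(i)}$, so that $v_i(g)=N\omega^{(i)}\cdot\alpha$. Choose an alteration $X$ of $\Spec A$ dominating $X_0$, whose function field contains $R'$ and a root $\theta$ of $\theta^N=g$. After blowing up and normalizing, we may assume that all extensions of $v_1,\dots,v_n$ are codimension one points of $X$. Note that $X_R:=X\otimes_AR$ is an alteration of $\Spec R'$.

By lemma {\bf II.3} for $R'$ and $v_0$, there is $\sigma'\in\Omega(X_R/R')$ such that $\sigma'(\theta)$ has an exponent $\beta$ with $\omega\cdot\beta\leq\omega\cdot\alpha$. On the other hand, {\bf I.4}(ii) and (iii) over $R'$ give $v_i(\sigma'(\theta))+a_{R'}(v_i)\geq v_i(g)/N$ for $1\leq i\leq n$. As $a_{R'}(v_i)\leq|\omega|$, we obtain
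$$
\omega^{(i)}\cdot\beta+|\omega|\geq\omega^{(i)}\cdot\alpha,\qquad\hbox{hence}\qquad\eta(\beta_i-\alpha_i)\leq\omega\cdot(\beta-\alpha)+|\omega|\leq|\omega|.
$$
By (2.4), $\beta_i<Nc_i$ for all $i$. So $\sigma'(\theta)\not\in QR'$, where $Q:=(x_1^{c_1},\dots,x_n^{c_n})R$.

Since $R'$ is free, some $\rho\in\Hom_R(R',R)$ has $\rho(\sigma'(\theta))\not\in Q$. By {\bf I.4}(i), $\rho\circ\sigma'$ lies in $\Omega(X_R/R)=\Omega(X/A)\otimes_AR$. Hence $\sigma(\theta)\not\in Q$ for some $\sigma\in\Omega(X/A)$, while $\sigma(\theta)\in\cJ(\ga^t)$ by lemma {\bf II.2}. \qed

\sect{III GETTING UNIFORM COORDINATES}

We can now prove the main theorem. Inequality (0.2) is the case $A=R$, $r=1$, $\ga=(f)$, in which hypothesis (3.1) is automatic.

\stat{III.1 THEOREM.} {\it Let $A$ be an excellent regular domain and $(R,M)$ its localization at a prime. Let $(\by,\bu)=(y_1,\dots,y_r,u_1,\dots,u_d)$, $r\geq1$, be elements of $A$ forming a r.s.p. of $R$, and put $E:={\rm div}(u_1\cdots u_d)$. Let $\ga\subseteq A$ be an ideal and $m\geq1$. Writing bars for images in $R/(\bu)$, assume that for some $j_0\geq0$
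$$
\overline\ga\subseteq\overline M^{\,m},\qquad\overline\ga\,\overline M^{\,j_0}=\overline M^{\,j_0+m}.\eqno(3.1)
$$
Then there exist $z_1,\dots,z_r\in A$ such that $(\bz,\bu)$ is a r.s.p. of $R$ and
$$
v(z_j)+a_E(v)\geq{r+1\over m}\,v(\ga)\eqno(3.2)
$$
for all $j$ and every divisorial valuation $v$ of $A$.}

\proof Put $\gb:=(u_1\cdots u_d)^m\ga^{r+1}$. The elements satisfying (3.2) form the ideal $\cJ:=\cJ(\gb^{1/m})$. The monomial valuation with $v(y_j)=1$ and $v(u_i)=m$ has $a_E(v)=r$ and $v(\ga)\geq m$. Hence $v(\cJ)\geq1$, and $\cJ\subseteq M$.

It remains to show that $\cJ$ spans $\overline M/\overline M^{\,2}$. If it does not, then after a linear change of $\by$ we have
$$
\cJ\subseteq(\bu,y_1,\dots,y_{r-1},y_r^2)R.\eqno(3.3)
$$
For $s\geq1$ put $N:=ms+j_0+1$ and $\beta:=(N-1,\dots,N-1,2N-1)\in\N^r$. Then $|\beta|\geq(r+1)ms+j_0$. By (3.1) there is $G\in\ga^{(r+1)s}R$ with $G\equiv\by^\beta$ modulo $(\bu)$. The element $g:=(u_1\cdots u_d)^{ms}G$ lies in $\gb^sR$. In the ordered r.s.p. $(\bu,\by)$ it has $\lex(g)=(ms,\dots,ms,\beta)$. Since $s/N$ tends to $1/m$, proposition {\bf II.4} applies with $c=(1,\dots,1,2)$, and it contradicts (3.3). \qed

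\stat{III.2 COROLLARY.} {\it Let $\bz$ be as in theorem {\bf III.1}. Let $P'$ be a prime of $A$, and let $\bu'=(u'_1,\dots,u'_e)$ be such that $(\bz,\bu')$ is a r.s.p. of the completion of $A_{P'}$. Put $\gamma_j:=0$ if $u'_j\in\{u_1,\dots,u_d\}$, and $\gamma_j:=1$ otherwise. Then, all polyhedra being formed with the same integer $m$,
$$
\Delta(\ga;\bu';\bz)+\gamma\ \subseteq\ \Delta(\ga;\bu')\ \subseteq\ \Delta(\ga;\bu';\bz).
$$
In particular $\Delta(\ga;\bu;\bz)=\Delta(\ga;\bu)$ in $R$.}

\proof Only the first inclusion needs proof. Let $(\hat\by,\bu')$ be a r.s.p. of the completion, and let $\ell$ be a positive rational form with $\ell\geq1$ on $\Delta(\ga;\bu';\hat\by)$. We must show that $\ell\geq\lambda:=1-\ell(\gamma)$ on $\Delta(\ga;\bu';\bz)$. We may assume $\lambda>0$.

The valuation $v:=v_{\ell,1,\hat\by}$ has $v(\ga)\geq m$ by (1.2), and $a_E(v)\leq r+\ell(\gamma)$ by {\bf I.3}(ii). So (3.2) gives $v(z_j)\geq\lambda$. Let $v':=v_{\ell,\lambda,\hat\by}$. Then also $v'(z_j)\geq\lambda$: a monomial involving $\hat\by$ has $v'$-value at least $\lambda$, and the other monomials keep their value. By (1.1), $v'=v_{\ell,\lambda,\bz}$. As $\lambda\leq1$, (1.2) for $\hat\by$ gives $v'(\ga)\geq m\lambda$. Now (1.2) for $\bz$ gives the claim. \qed

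We turn to the monic case. Let $S$ be an excellent regular domain with fraction field $K$, and let $f\in S[y]$ be monic of degree $m\geq1$. For $\psi\in K$ write $f=(y-\psi)^m+\sum_{i=1}^mf_i(\psi)(y-\psi)^{m-i}$. For a divisorial valuation $\nu$ of $S$, put
$$
\delta_\nu(\psi):=\min_i{\nu(f_i(\psi))\over i},\qquad\delta_\nu:=\sup_{\psi\in K}\delta_\nu(\psi).
$$
If $\nu$ is extended to a splitting field of $f$, the Newton polygon gives
$$
\delta_\nu(\psi)=\min\{\nu(\rho-\psi)\ \vert\ f(\rho)=0\}.\eqno(3.4)
$$
When $m$ is invertible in $S$, the mean $\phi$ of the roots therefore has $\delta_\nu(\phi)=\delta_\nu$ for all $\nu$. In general we have:

\stat{III.3 THEOREM.} {\it Let $E$ be a reduced snc divisor on $\Spec S$, possibly empty. There exists $\phi\in S$ such that
$$
\delta_\nu(\phi)\geq\delta_\nu-a_E(\nu)\quad\hbox{for every divisorial valuation $\nu$ of $S$.}\eqno(3.5)
$$}

\noindent {\it Proof.} Let $A:=S[W,Y]$ and $F:=W^mf(Y/W)$. With $I_E$ the ideal of $E$, put $\gb:=I_E^mW^mF^2A$ and $\cJ:=\cJ(\gb^{1/m})$. The $(W,Y)$-adic order has log discrepancy $2$ and takes the value $3m$ on $\gb$. So $\cJ\subseteq(W,Y)$.

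Let $\gn$ be a maximal ideal of $S$, and $\bu$ a r.s.p. of $S_\gn$ such that $E$ is defined by a product of distinct $u_i$. At the prime $(\gn,W,Y)$, with ordered r.s.p. $(\bu,W,Y)$, the ideal $\gb$ has a generator $g_0$ with $\lex(g_0)\leq(m,\dots,m,2m)$ componentwise. By proposition {\bf II.4}, $\cJ\not\subseteq(\gn,W,Y^2)$. So in some element of $\cJ$ the coefficient of the monomial $Y$ is not in $\gn$. These coefficients form an ideal of $S$, and $\gn$ was arbitrary. Hence $\cJ$ contains an element
$$
h\equiv Y-\phi W\ \ {\rm mod}\,(W,Y)^2,\qquad\phi\in S.
$$

Let $\nu$ be a prime divisor with uniformizer $\pi$. We have $\delta_\nu(\phi)\geq0$, and $a_E(\nu)\geq0$ by {\bf I.3}(ii). So we may assume $\delta_\nu>0$. Take $\psi\in K$ and a rational number $\delta$ with $0<\delta\leq\delta_\nu(\psi)$. By (3.4), $\psi\in\cO_\nu$. Let $v$ be the valuation of $\cO_\nu[W,Y]$ monomial in $(\pi,W,Y-\psi W)$ with weights $(1,1,1+\delta)$. Then
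$$
a(v)=a(\nu)+2+\delta,\qquad v(F)\geq m(1+\delta),\qquad v(h)\leq1+\nu(\psi-\phi).
$$
Since $v(h)+a(v)\geq\nu(E)+1+2v(F)/m$, we get $\nu(\psi-\phi)\geq\delta-a_E(\nu)$. By (3.4), $\delta_\nu(\phi)\geq\delta-a_E(\nu)$. Taking the supremum over $\psi$ and $\delta$ proves (3.5). \qed

This controls the polyhedra at every point of every regular modification of the base. Let $S'$ be a regular local ring essentially of finite type over $S$, with $S\subseteq S'\subseteq K$. Let $\bu'=(u'_1,\dots,u'_e)$ be a r.s.p. of $\hat{S'}$. For $\psi\in\hat{S'}$, let $\Delta(f;\bu';y-\psi)$ be the convex hull of the Newton polyhedra of the $f_i(\psi)$, scaled by $1/i$. This is the polyhedron of definition {\bf I.1} at the point $(\bu',y-\psi)$.

\stat{III.4 COROLLARY.} {\it Let $\phi$ be as in theorem {\bf III.3}. Let $\gamma\in\N^e$ satisfy ${\bu'}^{\gamma}I_E\subseteq u'_1\cdots u'_e\,J_{S'/S}\hat{S'}$. Then
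$$
\Delta(f;\bu';y-\phi)+\gamma\subseteq\Delta(f;\bu';y-\psi)\quad\hbox{for all }\psi\in\hat{S'}.
$$
If $S'$ is a localization of $S$, one may always take $\gamma=(1,\dots,1)$.}

\proof Let $\ell$ be a positive rational form and $\nu$ the corresponding valuation monomial in $\bu'$. By {\bf I.3}, $a_E(\nu)\leq\ell(\gamma)$. The minimum of $\ell$ on $\Delta(f;\bu';y-\psi)$ is $\min_i\nu(f_i(\psi))/i$. It is at most $\delta_\nu$, as one sees by approximating $\psi$ in $S'$. By (3.5), the minimum of $\ell$ on the left hand side is $\delta_\nu(\phi)+\ell(\gamma)\geq\delta_\nu$. \qed

\stat{III.5 THEOREM.} {\it Let $\Lambda$ be a regular local G-ring, for instance a field, with r.s.p. $(u_1,\dots,u_c)$. Let $A:=\Lambda[u_{c+1},\dots,u_d,y]$ and $R:=A_{(\bu,y)}$. Let $f\in A$ have degree at most $D$ and finite order $m\geq1$ in $R/(\bu)$. Then there is $z\in A$ with
$$
\deg z\leq{2D\over m}-1
$$
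such that $(z,\bu)$ is a r.s.p. of $R$ and (0.2) holds for every divisorial valuation of $A$. In particular $\Delta(f;\bu;z)=\Delta(f;\bu)$.}

\proof Put $D':=\lfloor2D/m\rfloor-1\geq1$, $j:=m(D'+2)-2D\geq1$ and $e:=d-c+1$. Inside $A[W]$, set $Y:=Wy$, $U_i:=u_i$ for $i\leq c$, and $U_i:=Wu_i$ for $i>c$. In the polynomial ring $\widetilde A:=\Lambda[U_{c+1},\dots,U_d,Y,W]$, consider
$$
F:=W^Df,\qquad g_0:=(U_1\cdots U_d)^mF^2W^j.
$$
For the ordered r.s.p. $({\bf U},Y,W)$ we have $\lex(F)=(0,\dots,0,m,D-m)$, hence $\lex(g_0)=m\,(1,\dots,1,2,D')$. Proposition {\bf II.4} gives
$$
h\in\cJ((g_0)^{1/m}),\qquad h\not\in({\bf U},Y^2,W^{D'}).
$$
Write $h=\sum h_iW^i$ with $h_i\in A$ and $\deg h_i\leq i$.

Let $v$ be a divisorial valuation of $A$, and extend it by $\widetilde v(\sum b_iW^i):=\min(v(b_i)+i)$. The Jacobian of $\widetilde A\subseteq A[W]$ is $W^e$. So by {\bf I.3},
$$
a_{\widetilde A}(\widetilde v)=a(v)+1+e,\qquad{\widetilde v(g_0)\over m}=v(E)+(e-1)+{2\over m}\,v(f)+D'+2.
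$$
The inequality satisfied by $h$ thus reads
$$
v(h_i)+a_E(v)\geq{2\over m}\,v(f)+D'-i\quad\hbox{for all }i.\eqno(3.6)
$$
In particular $z:=h_{D'}$ satisfies (0.2).

For the monomial valuation with $v(y)=1$ and $v(u_i)=m$, (3.6) gives $v(h_i)\geq1+D'-i$. So $z\in(\bu,y)$, and $h_i\in(\bu,y^2)$ for $i<D'$. But $h$ contains a monomial $W^i$ or $YW^i$ with $i<D'$ whose coefficient is a unit of $\Lambda$. The only possibility left is $YW^{D'-1}$. Hence the coefficient of $y$ in $z$ is a unit, and $(z,\bu)$ is a r.s.p. The last assertion is corollary {\bf III.2}. \qed

\noindent {\it Note.} For $c=d$ and $\deg_yf<3m/2$, the theorem gives (0.1) with $z=y-\phi$, $\phi\in\Lambda$. The monic case $\deg_yf=m$ is [CP] corollary II.4.

For $f=y^m(1+y)^{D-m}$, inequality (0.2) along $y=0$ and $y=-1$ forces $\deg z\geq\lceil2D/m\rceil-2$. So the bound of the theorem is attained whenever $m$ does not divide $2D$. If only (0.1) is required, $f=(y-u_d^q)^m$ with $c<d$ shows that degree $D/m$ can be needed. We do not know the best constant for this weaker problem.

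\medskip
The next example shows that the coefficient of $a_E(\nu)$ in theorem {\bf III.3} is optimal.

\stat{III.6 EXAMPLE.} {\it Let $(S,\gn,k)$ be any regular local G-ring of residue characteristic $p>0$, with r.s.p. $(u_1,\dots,u_d)$, $d\geq4$. Let $E:={\rm div}(u_1\cdots u_d)$ and let $m$ be a multiple of $p$. Put
$$
s:=u_1-u_2,\qquad\lambda:=u_3+u_4,\qquad b:=u_1^p-s^{p-1}u_1,
$$
$$
G(y):=y^p-(\lambda s)^{p-1}y-u_3\lambda^{p-1}b,\qquad f:=G^{m/p}.
$$
Then for every $\phi\in S$ there is a divisorial valuation $\nu$ with $a_E(\nu)=1$ and $\delta_\nu(\phi)\leq\delta_\nu-1$.}

\medskip
By (3.4) we may assume $f=G$. Fix an integer $n>p$. For $j=1,2$, let $\nu_j$ be monomial in the r.s.p. obtained by replacing $u_4$ with $\lambda$. For $j=3,4$, let $\nu_j$ be monomial in the r.s.p. obtained by replacing $u_2$ with $s$. In each case give weight $n+1$ to the new parameter, weight $n+p$ to $u_j$, and weight $n$ to the others. The replaced parameter has value $n$, so $a_E(\nu_j)=1$.

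Put $\psi_1=\psi_2=\psi_3:=0$ and $\psi_4:=\lambda u_1$. We claim that $\delta_{\nu_j}(\psi_j)\geq2n+1$. In all cases $\nu_j(\lambda s)=2n+1$. The element $b$ is a form of degree $p$ in $u_1,u_2$ divisible by $u_1u_2$. So $\nu_j(u_3\lambda^{p-1}b)\geq p(2n+1)$ for $j\leq3$, which proves the claim for these $j$. For $j=4$ we use
$$
G(y+\lambda u_1)=y^p-(\lambda s)^{p-1}y+u_4\lambda^{p-1}b+\sum_{0<i<p}{p\choose i}(\lambda u_1)^iy^{p-i}.
$$
Here $\nu_4(u_4\lambda^{p-1}b)\geq p(2n+1)$. As $p\in\gn$, the $i$-th coefficient of the sum has value at least $n+2ni\geq i(2n+1)$. The claim follows.

Suppose that $\delta_{\nu_j}(\phi)>2n$ for all $j$. By (3.4), $\nu_j(\phi-\psi_j)>2n$ for all $j$; in particular $\phi\in\gn^2$. View the class of $\phi$ in $\gn^2/\gn^3$ as a quadratic form in $k[U_1,\dots,U_d]$, and let $\Phi$ be its part which is bilinear in $(U_1,U_2)$ and $(U_3,U_4)$. The four inequalities give
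$$
\Phi\in(U_1,U_3+U_4)\cap(U_2,U_3+U_4)\cap(U_3,U_1-U_2),
$$
$$
\Phi-(U_3+U_4)U_1\in(U_4,U_1-U_2).
$$
The first two ideals force $\Phi=(U_3+U_4)(\alpha U_1+\beta U_2)$ with $\alpha,\beta\in k$. The third gives $\alpha+\beta=0$ and the fourth gives $\alpha+\beta=1$, a contradiction. So $\delta_{\nu_j}(\phi)\leq2n\leq\delta_{\nu_j}-1$ for some $j$. \qed

Finally, a coordinate satisfying (0.1) need not satisfy (0.3), even in characteristic zero.

\stat{III.7 EXAMPLE.} {\it Take $d=2$, $m\geq2$, $q\geq1$ and $f:=(y-u_1^{q+1})^m+(u_1-u_2)^{mq+1}$.}

\medskip
The vertices of $\Delta(f;\bu;y)$ are $(q+1/m,0)$ and $(0,q+1/m)$. They are not integral, hence not solvable, so $z=y$ satisfies (0.1) by [H] theorem 4.8. Now let $\bu':=(u_1,u_1-u_2)$. The polyhedron $\Delta(f;\bu';y)$ contains $(q+1,0)$, whereas $\Delta(f;\bu')\subseteq(0,q+1/m)+\R^2_{\geq0}$. So the coordinate $y$ requires a shift of at least $q+1/m$ in the second direction. For the coordinate of theorem {\bf III.1}, the shift $(0,1)$ suffices. \qed

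\sect{BIBLIOGRAPHY}

\bib [A] ANDR\'E Yves, Weak functoriality of Cohen--Macaulay algebras, {\it J. Amer. Math. Soc.} {\bf 33} (2020), 363-380; arXiv:1801.10010.

\bib [BST] BLICKLE Manuel, SCHWEDE Karl, TUCKER Kevin, $F$-singularities via alterations, {\it Amer. J. Math.} {\bf 137} (2015), 61-109.

\bib [C] COSSART Vincent, Sur le poly\`edre caract\'eristique d'une singularit\'e, {\it Bull. Soc. Math. France} {\bf 103} (1975), 13-19.

\bib [CP] COSSART Vincent, PILTANT Olivier, Characteristic polyhedra of singularities without completion, {\it Math. Ann.} {\bf 361} (2015), 157-167; numbering as in arXiv:1203.2484.

\bib [CS] COSSART Vincent, SCHOBER Bernd, Characteristic polyhedra of singularities without completion: part II, {\it Collect. Math.} {\bf 72} (2021), 351-392; arXiv:1411.2522.

\bib [dJ] DE JONG Aise Johan, Families of curves and alterations, {\it Ann. Inst. Fourier} {\bf 47} (1997), 599-621.

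\bib [EGAIV] GROTHENDIECK Alexander, DIEUDONN\'E Jean, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie, {\it Publ. Math. I.H.E.S.} {\bf 28} (1966).

\bib [EV] ESNAULT H\'el\`ene, VIEHWEG Eckart, Sur une minoration du degr\'e d'hypersurfaces s'annulant en certains points, {\it Math. Ann.} {\bf 263} (1983), 75-86.

\bib [FST] FUJINO Osamu, SCHWEDE Karl, TAKAGI Shunsuke, Supplements to non-lc ideal sheaves, {\it RIMS K\^oky\^uroku Bessatsu} {\bf B24} (2011), 1-46.

\bib [H] HIRONAKA Heisuke, Characteristic polyhedra of singularities, {\it J. Math. Kyoto Univ.} {\bf 7} (1967), 251-293.

\bib [Ha] HARTSHORNE Robin, Residues and duality, {\it Lect. Notes in Math.} {\bf 20}, Springer-Verlag (1966).

\bib [ILO] ILLUSIE Luc, LASZLO Yves, ORGOGOZO Fabrice (eds.), Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents, {\it Ast\'erisque} {\bf 363-364} (2014).

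\bib [K] KOLL\'AR J\'anos, Singularities of the minimal model program, {\it Cambridge Tracts in Math.} {\bf 200}, Cambridge Univ. Press (2013).

\bib [L] LIPMAN Joseph, Adjoints of ideals in regular local rings, {\it Math. Res. Lett.} {\bf 1} (1994), 739-755.

\bib [MS] MA Linquan, SCHWEDE Karl, Singularities in mixed characteristic via perfectoid big Cohen--Macaulay algebras, {\it Duke Math. J.} {\bf 170} (2021), 2815-2890.

\bib [N] NARASIMHAN R., Hyperplanarity of the equimultiple locus, {\it Proc. Amer. Math. Soc.} {\bf 87} (1983), 403-408.

\bib [P] POPESCU Dorin, General N\'eron desingularization and approximation, {\it Nagoya Math. J.} {\bf 104} (1986), 85-115.

\bib [S] SMITH Karen, $F$-rational rings have rational singularities, {\it Amer. J. Math.} {\bf 119} (1997), 159-180.

\bib [Sc] SCHOBER Bernd, Idealistic exponents: tangent cone, ridge, characteristic polyhedra, arXiv:1410.6541.

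\bib [T] TEMKIN Michael, Tame distillation and desingularization by $p$-alterations, {\it Ann. of Math.} {\bf 186} (2017), 97-126.

\bye
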